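\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\thesubsection}{\arabic{subsection}}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\rH}{\mathrm{H}}
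\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\sHom}{\mathcal{H}om}

\title[Supports of Chern monomials]{Supports of Chern monomials on Beauville--Mukai fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Voisin conjectured that, in the Chow ring of a Lagrangian fibered hyperk\"ahler manifold, every Chern monomial of degree $2k$ is supported over a subset of codimension $k$ in the base. We disprove this in every dimension $2n\geq 10$: on the relative compactified Jacobian of a very general polarized K3 surface of genus $n$, the class $c_2^2$ is not supported over any subset of codimension two. For $5\leq n\leq 9$ and $n=11$ we also determine, in a range of degrees, exactly which Chern polynomials are supported in a given codimension.
\end{abstract}
\maketitle

\subsection{The introduction}
Let $S$ be a complex K3 surface with $\Pic(S)=\bZ L$, where $L$ is ample and $L^2=2n-2$, and let $B\coloneqq|L|\simeq\bP^n$. The curves in $|L|$ are integral of arithmetic genus $n$. For any integer $d$, their compactified Jacobians of degree $d$ form the \textbf{Beauville--Mukai fibration}
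\[f\colon X\to B.\]
The total space $X$ is a moduli space of stable sheaves on $S$. It is a projective hyperk\"ahler manifold of dimension $2n$, and $f$ is a Lagrangian fibration \cite{Muk84}.

We work in the Chow ring with rational coefficients, where the odd Chern classes of a hyperk\"ahler manifold vanish. The Chern classes of positive degree also vanish on the generic fiber of a Lagrangian fibration, so they come from cycles lying over a proper subset of the base. One would like to know how small this subset can be.

\begin{definition}
Let $f\colon X\to B$ be a Lagrangian fibration. A class $\gamma\in\CH^*(X)$ is \textbf{supported in codimension $j$} if there is a closed subset $Z\subset B$ of codimension at least $j$ such that $\gamma$ restricts to zero in $\CH^*(X\setminus f^{-1}(Z))$.
\end{definition}

The question comes from the Beauville--Voisin conjecture \cite{Bea07,Voi08}, by which the subring of $\CH^*(X)$ generated by divisors and Chern classes should inject into cohomology. If $h$ is the pullback of an ample class on $B$ and $c_I\in\CH^{2k}(X)$ is a monomial in the Chern classes, it predicts that
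\begin{equation}\label{eq:BV}
h^{n-k+1}\cdot c_I=0\quad\text{in }\CH^*(X),
\end{equation}
see \cite[Conjecture 1.5]{Voi23}. Any class supported in codimension $k$ is killed by $h^{n-k+1}$, and Voisin proposed this as the geometric reason for \eqref{eq:BV}.

\begin{conjecture}[{\cite[Conjecture 1.6]{Voi23}}]\label{conj}
For a Lagrangian fibration of a projective hyperk\"ahler manifold, every Chern monomial of degree $2k$ is supported in codimension $k$.
\end{conjecture}

In \cite[Theorem 1.7]{Voi23}, she settles the case of the individual Chern classes by studying the rank of the differential of $f$. Her argument does not cover their products, the first of which is $c_2^2$. She obtains further vanishing for the tenfolds of Laza, Sacc\`a and Voisin \cite{LSV17} in \cite[Section 5.1]{Voi23}. We show that the conjecture fails for the first product.

\begin{theorem}\label{thm:main}
Let $n\geq5$, and let $f\colon X\to B$ be the Beauville--Mukai fibration, of any degree, of a very general polarized K3 surface of genus $n$. Then $c_2(X)^2$ is not supported in codimension $2$. In particular, Conjecture \ref{conj} is false in every dimension $2n\geq10$.
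\end{theorem}

When the general curve of genus $n$ lies on a K3 surface, we can say more. In the following range of degrees, the only constraints on supports are those which come from the individual Chern classes.

\begin{theorem}\label{thm:sharp}
In the situation of Theorem \ref{thm:main}, assume that $n\leq 9$ or $n=11$. Let $j,k\geq1$ satisfy $2k+j-1\leq n$, and let $\gamma\in\bQ[c_2,c_4,\dots]$ be a homogeneous polynomial of degree $2k$, where $\deg c_{2i}=2i$. Then $\gamma(X)$ is supported in codimension $j$ if and only if $\gamma$ belongs to the ideal $(c_{2j},c_{2j+2},\dots)$.
\end{theorem}

In this range, the optimal codimension for $c_{2k_1}\cdots c_{2k_r}$ is thus $\max k_i$ rather than $\sum k_i$. For instance, when $n=11$ the classes $c_2^5$, $c_4^2$ and $c_2c_6$ are supported in codimension exactly $1$, $2$ and $3$. The conjectured values are $5$, $4$ and $4$.

Our obstruction lives on the Jacobians of the normalizations of nodal curves. Let $N$ be a curve of compact type, let $J(N)$ be the abelian variety of line bundles of degree zero on each component, and let $\cP$ be a Poincar\'e bundle on $N\times J(N)$. For points $p,q\in N$ put
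\[x(p,q)\coloneqq c_1(\cP_p\otimes\cP_q^{-1})\in\CH^1(J(N)),\qquad \cP_p\coloneqq\cP|_{\{p\}\times J(N)}.\]
This class is algebraically trivial and does not depend on $\cP$.

\begin{definition}\label{def:detect}
For $\gamma\in\bQ[c_2,c_4,\dots]$, let $\gamma_\delta\in\bQ[x_1,\dots,x_\delta]$ be obtained by the substitution
\[1+c_2+c_4+\cdots=\prod_{a=1}^\delta(1-x_a^2).\]
Let $C$ be an integral curve whose singularities are $\delta$ nodes, with normalization $N$, and let $p_a,q_a\in N$ be the points over the $a$-th node. We say that $C$ \textbf{detects} $\gamma$ if
\[\gamma_\delta\big(x(p_1,q_1),\dots,x(p_\delta,q_\delta)\big)\neq0\quad\text{in }\CH^*(J(N)).\]
\end{definition}

Both theorems rest on the following criterion.

\begin{proposition}\label{prop:criterion}
Let $S_0$ be a K3 surface with a primitive nef line bundle $L_0$ of square $2n-2>0$. Suppose that some integral $\delta$-nodal curve $C_0\in|L_0|$ detects $\gamma$. Then, on the Beauville--Mukai fibration of a very general polarized K3 surface of genus $n$, the class $\gamma(X)$ is not supported in codimension $\delta+1$.
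\end{proposition}

The main work is to find such curves in every genus.

\begin{proposition}\label{prop:exists}
For every $n\geq5$ there are a K3 surface $S_0$, a primitive nef line bundle $L_0$ of square $2n-2$, and an integral $1$-nodal curve in $|L_0|$ whose pointed normalization $(N,p,q)$ satisfies $x(p,q)^4\neq0$ in $\CH^4(J(N))$.
\end{proposition}

For $\gamma=c_2^2$ we have $\gamma_1=x_1^4$, so Propositions \ref{prop:criterion} and \ref{prop:exists} together prove Theorem \ref{thm:main}.

\begin{remark}
Theorem \ref{thm:main} does not contradict \eqref{eq:BV}. When $d=n$, the manifold $X$ is birational to the Hilbert scheme $S^{[n]}$. The Beauville--Voisin conjecture holds for $S^{[n]}$ when $n\leq46$ by \cite{Voi08}, and it is invariant under birational maps by \cite{Rie14}. For $5\leq n\leq46$, these fibrations therefore satisfy \eqref{eq:BV} but not Conjecture \ref{conj}. For $n\leq4$ the class $x(p,q)^4$ vanishes because $\dim J(N)\leq 3$, and we make no claim about those dimensions.
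\end{remark}

\subsection{The new input}
The first ingredient is Proposition \ref{prop:tangent}, which computes the Chern classes of $X$ along the closed stratum of a nodal fiber. It turns Conjecture \ref{conj} into a statement about powers of algebraically trivial divisors. Voisin studied such powers on very general abelian varieties in \cite{Voi18}, but Jacobians of curves on K3 surfaces are far from general when $n$ is large.

The second ingredient is a way to carry nonvanishing from genus $5$ to every larger genus. We place a very general $1$-nodal curve of genus $5$ on a K3 surface containing a hexagon of lines, and add multiples of these lines to the curve. The genus grows, while the added part stays attached at the same six points. Extending a canonical curve of genus $5$ to an intersection of three quadrics through a sextic of genus one is an idea from Mori and Mukai's work on genus $11$ \cite{MM83}.

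\subsection{The specialization lemma}
We will use the following standard principle several times. The morphism is not assumed to be proper.

\begin{lemma}\label{lem:spec}
Let $Y\to T$ be a smooth morphism of smooth varieties, with $T$ irreducible. Let $\alpha\in\CH^*(Y)$ and $D_1,\dots,D_s\in\CH^1(Y)$, where $s\geq0$. Suppose that for one point $t\in T(\bC)$ the restriction $\alpha_t$ does not lie in the ideal $(D_{1,t},\dots,D_{s,t})$ of $\CH^*(Y_t)$. Then the same is true for very general $t$.
\end{lemma}
\begin{proof}
The data are defined over a countable algebraically closed field. If $t$ is generic over this field, then $Y_t$, together with its classes, is isomorphic as a scheme to the geometric generic fiber. Suppose that $\alpha=\sum D_i\beta_i$ on the latter. This relation holds over a finite extension of $\bC(T)$. By pushing forward and dividing by the degree, we get a relation of the same form over $\bC(T)$. Taking closures, we find $\beta_i\in\CH^*(Y)$ such that $\alpha'\coloneqq\alpha-\sum D_i\beta_i$ vanishes over a dense open subset $T^\circ\subset T$.

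Given any $t\in T$, choose a smooth connected curve mapping to $T$ whose image contains $t$ and meets $T^\circ$. Over this curve, $\alpha'$ is supported on finitely many fibers. Since fibers have trivial normal bundle, $\alpha'_t=0$. Thus $\alpha_t$ lies in the ideal for every $t$, contrary to the hypothesis.
\end{proof}

\subsection{The nodal fibers}
Let $C\in|L|$ be a $\delta$-nodal curve with normalization $N$, and let $\phi\colon N\to S$ be the induced map. Fix a line bundle $M_0$ of degree $d-\delta$ on $N$. The sheaves $\phi_*(M\otimes M_0)$, for $M\in J(N)$, are torsion free of rank one and degree $d$ on $C$. They define a morphism
\[g\colon J(N)\to f^{-1}([C])\subset X.\]

\begin{proposition}\label{prop:tangent}
We have $g^*c(T_X)=\prod_{a=1}^\delta\big(1-x(p_a,q_a)^2\big)$ in $\CH^*(J(N))$.
\end{proposition}
\begin{proof}
Write $J=J(N)$, let $\pi\colon S\times J\to J$ be the projection, and put $\cF=(\phi\times\mathrm{id})_*(\cP\otimes M_0)$. By \cite[Theorem 10.2.1]{HL10} we have $g^*T_X\simeq\sExt^1_\pi(\cF,\cF)$. By stability and Serre duality, $\sExt^0_\pi(\cF,\cF)$ and $\sExt^2_\pi(\cF,\cF)$ are trivial line bundles. The sheaf $\cF$ has homological dimension one. Hence, in $K_0(J)$,
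\[[g^*T_X]=2[\cO_J]-[R\pi_*\sHom(\cF,\cF)]+[R\pi_*\sExt^1(\cF,\cF)].\]

\'Etale locally around the $a$-th node, $\cF=\cF'\oplus\cF''$ is a sum of line bundles on the two branches. There are no nonzero local homomorphisms between the summands. Each summand contributes the structure sheaf of its branch to $\sHom(\cF,\cF)$, and the normal bundle of its branch to $\sExt^1(\cF,\cF)$. Since the branches are transverse, the Koszul resolution shows that $\sExt^1(\cF',\cF'')$ and $\sExt^1(\cF'',\cF')$ are the line bundles $Q_a^{-1}$ and $Q_a$ on $\{\text{node}\}\times J$, where $Q_a=\cP_{p_a}\otimes\cP_{q_a}^{-1}$.

It follows that $\sHom(\cF,\cF)$ is the pullback of $\phi_*\cO_N$ from $S$. Likewise, $\sExt^1(\cF,\cF)$ is an extension of the pullback of $\phi_*\cN_\phi$ by $\bigoplus_a(Q_a\oplus Q_a^{-1})$, where $\cN_\phi$ is the normal bundle of $\phi$. The derived direct image of a sheaf pulled back from $S$ has class a multiple of $[\cO_J]$. Comparing ranks, we obtain
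\[[g^*T_X]=2(n-\delta)[\cO_J]+\sum_{a=1}^\delta\big([Q_a]+[Q_a^{-1}]\big).\qedhere\]
\end{proof}

We recall that nodes can be smoothed independently in $|L|$. For an integral $\delta$-nodal curve $C\subset S$ of arithmetic genus $n$, the tangent space of the linear system is $\rH^0(C,\omega_C)$. The sections vanishing at all the nodes form the subspace $\rH^0(N,\omega_N)$, of dimension $n-\delta$. Hence the linear system maps smoothly to the product of the deformation spaces of the nodes.

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
The moduli stack of K3 surfaces with a primitive nef line bundle of square $2n-2$ is smooth and irreducible, and its very general point has Picard number one (see \cite[Chapters 5 and 6]{Huy16}). Let $F$ be a connected \'etale chart through $(S_0,L_0)$. Since a big and nef line bundle has no higher cohomology, the linear systems form a $\bP^n$-bundle over $F$. By the preceding paragraph, the locus of integral $\delta$-nodal curves in this bundle is smooth over $F$ of relative dimension $n-\delta$. Pass to the \'etale cover of this locus on which the points $p_a,q_a$ are labelled, and let $T$ be a connected component containing $C_0$.

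Apply Lemma \ref{lem:spec}, with $s=0$, to the Jacobians of the normalized curves over $T$. The curves which do not detect $\gamma$ lie in a countable union of proper closed subsets $T_i\subset T$. For very general $(S,L)\in F$, the fiber $T_S$ is nonempty of pure dimension $n-\delta$, and each $T_i$ meets it in a subset of smaller dimension.

Now let $Z\subset|L|$ be closed of codimension at least $\delta+1$. The map $T_S\to|L|$ is quasi-finite, so a very general point of $T_S$ is a curve $C$ which detects $\gamma$ and does not belong to $Z$. The corresponding morphism $g$ has image in $X\setminus f^{-1}(Z)$, and $g^*\gamma(X)\neq0$ by Proposition \ref{prop:tangent}. Therefore $\gamma(X)$ does not vanish on $X\setminus f^{-1}(Z)$.
\end{proof}

\subsection{The pointed curves}
We next prove nonvanishing for very general pointed curves. We include six further points, at which the hexagon will be attached.

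\begin{proposition}\label{prop:pointed}
Let $P\in\bQ[x_1,\dots,x_\delta]$ be nonzero and homogeneous of degree $e$, with $1\leq e\leq m$. Let $(N;p_1,q_1,\dots,p_\delta,q_\delta;r_0,\dots,r_5)$ be a very general smooth pointed curve of genus $m$. Then
\[P\big(x(p_1,q_1),\dots,x(p_\delta,q_\delta)\big)\]
does not belong to the ideal of $\CH^*(J(N))$ generated by $x(r_1,r_0),\dots,x(r_5,r_0)$.
\end{proposition}
\begin{proof}
The moduli stack of stable pointed curves of compact type is smooth and irreducible, and the Jacobians and the classes $x(\cdot,\cdot)$ extend over it. By Lemma \ref{lem:spec}, applied on an \'etale chart, it is enough to find one such curve with the stated property.

Let $(E,0)$ be an elliptic curve. We first claim that there are points $y_1,\dots,y_e\in E$ with
\begin{equation}\label{eq:product}
([y_1]-[0])\times\cdots\times([y_e]-[0])\neq0\quad\text{in }\CH_0(E^e).
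\end{equation}
This is the classical argument of Mumford and Bloch--Srinivas \cite{Mum68,BS83}. Suppose the claim is false. Then the correspondence $\Gamma=(\Delta_E-E\times\{0\})^{\times e}$ vanishes on every fiber $\{y\}\times E^e$. It is therefore supported on $W\times E^e$ for a divisor $W\subset E^e$, so $\Gamma^*$ annihilates holomorphic forms. This is impossible, since $\Gamma^*$ is the identity on $\rH^0(E^e,\Omega^e)$. Note that \eqref{eq:product} forces $y_i\neq0$ for all $i$.

Choose a monomial $x_1^{e_1}\cdots x_\delta^{e_\delta}$ which occurs in $P$ with coefficient $\lambda\neq0$. Divide the $e$ two-pointed curves $(E,0,y_i)$ into $\delta$ groups of sizes $e_1,\dots,e_\delta$. Glue each group into a chain, attaching the point $y_i$ of one curve to the origin of the next. Take a copy of $\bP^1$ carrying the marked points $q_a$ and $r_i$, and attach each chain to it by its free origin. Let $p_a$ be the free point at the other end of the $a$-th chain, or a point of $\bP^1$ if $e_a=0$. Finally, attach $m-e$ elliptic tails to $\bP^1$.

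The result is a stable pointed curve of compact type and genus $m$. Its Jacobian is the product of its elliptic components. Let $\xi_i$ be the pullback of $x(y_i,0)=\pm([y_i]-[0])$ from the $i$-th copy of $E$. The class $x(\cdot,\cdot)$ is additive along paths in the curve, and it vanishes for two points of $\bP^1$. Hence $x(r_i,r_0)=0$ for all $i$, and $x(p_a,q_a)$ is the sum of the $\xi_i$ in the $a$-th group. Since $\xi_i^2=0$, we have $x(p_a,q_a)^{e_a+1}=0$. Only the chosen monomial survives, and
\[P\big(x(p_1,q_1),\dots,x(p_\delta,q_\delta)\big)=\lambda\,e_1!\cdots e_\delta!\;\xi_1\cdots\xi_e.\]
Its restriction to $E^e\times\{0\}$ is nonzero by \eqref{eq:product}.
\end{proof}

The next lemma explains why we work modulo the classes $x(r_i,r_0)$. It allows arbitrary curves, possibly nonreduced, to be attached at the points $r_i$.

\begin{lemma}\label{lem:attach}
Let $(N;p,q;r_0,\dots,r_5)$ be a smooth pointed curve such that $x(p,q)^4$ is not in the ideal generated by the $x(r_i,r_0)$. Let $\cN\to T$ be a flat projective family of curves over a smooth pointed curve $(T,0)$, with smooth connected fibers $N_t$ for $t\neq0$. Assume that the fiber over $0$ contains $N^\circ\coloneqq N\setminus\{r_0,\dots,r_5\}$ as an open subscheme, and that $p,q$ extend to sections $p_t,q_t$. Then $x(p_t,q_t)^4\neq0$ in $\CH^4(J(N_t))$ for very general $t$.
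\end{lemma}
\begin{proof}
The family is smooth along $N^\circ$. After a finite base change, semistable reduction can therefore be carried out without modifying $N^\circ$ or the smooth fibers. We may thus assume that the central fiber $N_0$ is nodal with smooth components. One of these is $N$, and it meets the others only at points among the $r_i$.

Let $G\to T$ be the identity component of the relative Picard scheme. It is smooth and separated, and $G_0$ parametrises line bundles of degree zero on each component of $N_0$ \cite[Section 9.4, Theorem 1]{BLR90}. Since there is a section, there is a Poincar\'e bundle. The sections $p_t,q_t$ then define a class $x\in\CH^1(G)$ which restricts to $x(p_t,q_t)$ for $t\neq0$. By Lemma \ref{lem:spec}, it suffices to prove that $x^4|_{G_0}\neq0$.

Let $G'$ parametrise line bundles $M\in J(N)$ together with isomorphisms $M_{r_0}\simeq M_{r_i}$ for $i=1,\dots,5$. It is the fiber product over $J(N)$ of five $\mathbb{G}_m$-torsors, with first Chern classes $x(r_i,r_0)$. The localization sequence gives
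\[\CH^*(G')=\CH^*(J(N))\big/\big(x(r_1,r_0),\dots,x(r_5,r_0)\big).\]
Use the given isomorphisms to glue $M$ to the constant line bundle with fiber $M_{r_0}$ on the rest of $N_0$. This defines a morphism $G'\to G_0$. The pullback of $x^4$ along it is the image of $x(p,q)^4$ in the quotient above, which is nonzero by assumption.
\end{proof}

\subsection{The hexagon}
We need a familiar fact about tangent hyperplane sections.

\begin{lemma}\label{lem:tangent}
Let $L$ be a nef line bundle on a K3 surface $S$ such that $|L|$ maps $S$ birationally onto its image. Then a general member of $|L|$ singular at a general point of $S$ is integral and $1$-nodal. It avoids any finite set of points fixed in advance.
\end{lemma}
\begin{proof}
By \cite{SD74}, the system $|L|$ has no base points, and it maps $S$ onto a normal surface $\overline S$, isomorphically over the complement of a finite set. Since $\overline S$ is not covered by lines, its dual variety is a hypersurface. By biduality, a general tangent hyperplane is tangent at a single smooth point of $\overline S$, where it cuts out an ordinary node \cite[Chapter 1]{GKZ94}. As $\overline S$ is not a cone, this hyperplane avoids any given finite set, and in particular the singular points of $\overline S$. The resulting curve $C$ is connected and has one node. This node is not separating, because $\omega_C=L|_C$ is globally generated. Hence $C$ is integral.
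\end{proof}

Let $\bP^5$ have coordinates $z_i$ and coordinate points $v_i$, indexed by $i\in\bZ/6$. Let $R_i$ be the line through $v_i$ and $v_{i+1}$. We call $R\coloneqq\bigcup_iR_i$ \textbf{the hexagon}. Its ideal is generated by the nine quadrics $z_iz_j$ with $j\neq i,i\pm1$.

\begin{proposition}\label{prop:hexagon}
Let $(N;p,q;r_0,\dots,r_5)$ be a general pointed curve of genus $4$, and let $C'$ be obtained from $N$ by identifying $p$ and $q$. There is a smooth intersection of three quadrics $S_0\subset\bP^5$ which contains $R$ and has $C'$ as a hyperplane section, with $C'\cap R=\{r_0,\dots,r_5\}$.
\end{proposition}
\begin{proof}
The hyperplane $\Pi=\{\sum z_i=0\}$ meets $R$ in the six points $v_i-v_{i+1}$. They form a projective frame of $\Pi$, so the quadrics of $\Pi$ through them form a vector space of dimension $15-6=9$. No quadric contains both $R$ and $\Pi$, since $R$ spans $\bP^5$ and none of its lines lies in $\Pi$. Consequently, each quadric of $\Pi$ through the frame extends uniquely to a quadric of $\bP^5$ containing $R$.

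Consider the following conditions on a point of $\cM_{4,8}$.
\begin{enumerate}
\item[(i)] The canonical map embeds $C'$ in $\bP^4$ as a complete intersection of three quadrics.
\item[(ii)] The points $r_i$ form a projective frame of $\bP^4$.
\item[(iii)] After identifying $\bP^4$ with $\Pi$ by $r_i\mapsto v_i-v_{i+1}$, the extensions of the three quadrics cut out a smooth surface.
\end{enumerate}
They define an open subset of the irreducible stack $\cM_{4,8}$, and on this subset the proposition holds. It remains to see that the subset is nonempty.

Three general quadrics containing $R$ cut out a smooth surface. Away from $R$ this is Bertini's theorem. At a smooth point of $R$, the differentials of the nine quadrics span a space of dimension four. Three such differentials are dependent only in codimension two, and $R$ has dimension one. At each of the six vertices, the differentials span a space of dimension three, so three general ones are independent.

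By Lemma \ref{lem:tangent}, a general tangent hyperplane of this K3 surface cuts out an integral $1$-nodal canonical curve and contains no vertex $v_i$. After rescaling the coordinates, which preserves $R$, this hyperplane is $\Pi$. The node is not on $R$, because a hyperplane tangent at a point of $R_i$ contains $R_i$. This curve, marked by its six points on $R$, satisfies (i)--(iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exists}]
Take $(N;p,q;r_0,\dots,r_5)$ very general in $\cM_{4,8}$. By Proposition \ref{prop:pointed}, with $\delta=1$ and $e=m=4$, the class $x(p,q)^4$ is not in the ideal generated by the $x(r_i,r_0)$. Let $C'\subset S_0$ be as in Proposition \ref{prop:hexagon}, let $o$ be the node of $C'$, and let $A$ be the hyperplane class. Then
\[A^2=8,\qquad A\cdot R_i=1,\qquad R_i^2=-2,\qquad R_i\cdot R_{i+1}=1,\]
and the other pairs of lines are disjoint.

We first choose the line bundle. For integers $m_i\geq0$, put $D=\sum m_iR_i$ and $L_0=A+D$. Writing $L_0^2=2n-2$, we find
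\[n=5+\sum_im_i-\frac12\sum_i(m_i-m_{i+1})^2,\qquad L_0\cdot R_i=1+m_{i-1}-2m_i+m_{i+1}.\]
We use the following six choices.
\[
\begin{array}{c|c|c}
n&(m_0,\dots,m_5)&(L_0\cdot R_0,\dots,L_0\cdot R_5)\\\hline
5&(0,0,0,0,0,0)&(1,1,1,1,1,1)\\
6&(1,1,0,0,0,0)&(0,0,2,1,1,2)\\
7&(1,1,1,0,0,0)&(0,1,0,2,1,2)\\
8&(1,1,1,1,0,0)&(0,1,1,0,2,2)\\
9&(1,1,1,1,1,0)&(0,1,1,1,0,3)\\
10&(1,2,2,1,1,0)&(1,0,0,2,0,3)
\end{array}
\]
Adding $1$ to every $m_i$ increases $n$ by $6$ and leaves the last column unchanged. Thus every $n\geq5$ occurs. In each case $L_0$ is nonnegative on the $R_i$ and positive on all other curves, so it is nef. It has degree one on some $R_i$, so it is primitive.

Next we deform $C'+D$ to an integral curve while keeping the node $o$. Since $A$ is very ample and $D$ is supported on $R$, the system $|L_0|$ separates points and tangent vectors on $S_0\setminus R$. Therefore
\[I\coloneqq\{(y,C)\in(S_0\setminus R)\times|L_0| : C\text{ is singular at }y\}\]
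is a $\bP^{n-3}$-bundle over $S_0\setminus R$. It is irreducible and contains the point $(o,C'+D)$. By Lemma \ref{lem:tangent}, the curve at a general point of $I$ is integral and $1$-nodal. Choose a smooth pointed curve $(T,0)$ with a map to $I$ which sends $0$ to $(o,C'+D)$ and every other point to an integral $1$-nodal curve $C_t$.

The resulting family of curves has a section which is an ordinary node in every fiber, including the central one. After an \'etale base change, the two branches along this section are labelled. Separating them gives a flat projective family $\cN\to T$ with two sections $p_t,q_t$. For $t\neq0$ its fiber is the normalization $N_t$ of $C_t$. Its central fiber contains $N\setminus\{r_0,\dots,r_5\}$ as an open subscheme, because $D$ meets $C'$ only at points among the $r_i$. By Lemma \ref{lem:attach}, we have $x(p_t,q_t)^4\neq0$ for very general $t$, and $C_t$ is the required curve.
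\end{proof}

\subsection{The small genera}
One direction of Theorem \ref{thm:sharp} is the case of the individual Chern classes, which is due to Voisin \cite{Voi23}. We include a short proof of the form that we need.

\begin{proposition}[Voisin]\label{prop:voisin}
Let $f\colon X\to B=\bP^n$ be a Lagrangian fibration of a projective hyperk\"ahler manifold. Then $c_{2l}(X)$ is supported in codimension $l$ for $0\leq l\leq n$.
\end{proposition}
\begin{proof}
We use induction on $l$, the case $l=0$ being trivial. Let $W\subset X\times_BT^*B$ be the set of pairs $(y,\xi)$ such that $f^*\xi$ vanishes at $y$. Its image $\Lambda\subset T^*B$ is closed and conical. The pullback of the Liouville form of $T^*B$ vanishes at every point of $W$. By generic smoothness $\Lambda$ is isotropic, so $\dim\Lambda\leq n$.

The space $V=\rH^0(B,\Omega_B(2))$ generates $\Omega_B(2)$. Hence the set of pairs $(b,[s])\in B\times\bP(V)$ with $s(b)\in\Lambda_b$ has dimension at most $\dim\bP(V)$. For a general subspace $U\subset V$ of dimension $n-l+1$, the part of this set over $\bP(U)$ has dimension at most $n-l$. Let $Z\subset B$ be its projection.

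Over $B\setminus Z$, the map $U\otimes f^*\cO_B(-2)\to\Omega_X$ embeds a subbundle $K$, which is isotropic because $f$ is Lagrangian. The bundle $K^\perp/K$ has rank $2l-2$ and total Chern class $c(X)(1-4h^2)^{-(n-l+1)}$, where $h=c_1(f^*\cO_B(1))$. Its Chern class of degree $2l$ vanishes. Thus, on $X\setminus f^{-1}(Z)$, the class $c_{2l}(X)$ is a linear combination of the classes $h^{2a}c_{2l-2a}(X)$ with $1\leq a\leq l$. Multiplication by $h$ raises the codimension of the support by one, as one sees by choosing a general hyperplane. By induction, each of these classes is therefore supported in codimension $l+a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The classes supported in codimension $j$ form an ideal. By Proposition \ref{prop:voisin}, it contains $\gamma(X)$ whenever $\gamma\in(c_{2j},c_{2j+2},\dots)$.

Conversely, suppose that $\gamma\notin(c_{2j},c_{2j+2},\dots)$, and put $\delta=j-1$. The elementary symmetric polynomials in $x_1^2,\dots,x_\delta^2$ are algebraically independent, so $\gamma_\delta\neq0$. Its degree is $2k\leq n-\delta$. By Proposition \ref{prop:pointed}, a very general integral $\delta$-nodal curve of arithmetic genus $n$ detects $\gamma$. By Proposition \ref{prop:criterion}, it is enough to place one such curve in the linear system of a primitively polarized K3 surface of genus $n$.

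Let $(S,L)$ be a general primitively polarized K3 surface of genus $n$. The system $|L|$ contains an integral nodal rational curve \cite{Che99}. Smoothing some of its nodes, we obtain an integral $\delta$-nodal curve $C\in|L|$. Since $n\leq9$ or $n=11$, the general smooth curve of genus $n$ lies on such a surface \cite{MM83,Muk88}. As explained in \cite[Section 5]{Bea04}, this is equivalent to the vanishing
\[\rH^2(S,T_S\otimes L^{-1})=\rH^0(S,\Omega_S\otimes L)^\vee=0\]
for general $(S,L)$. Hence $\rH^1(S,T_S)\to\rH^1(C,T_S|_C)$ is surjective.

Now take any first order deformation of $C$. Since $S$ is smooth, it embeds locally in the trivial deformation of $S$. The differences of the local embeddings form a cocycle with values in $T_S|_C$. Lifting its class to $\rH^1(S,T_S)$ produces a first order deformation of $S$ which contains the given deformation of $C$. So the map from the smooth space of pairs $(S,C)$ to $\overline{\cM}_n$ has surjective differential at our point, and is therefore open near it. Its image contains a very general point of the irreducible locus of integral $\delta$-nodal curves, as required.
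\end{proof}

\begin{remark}
The nonvanishing in Theorems \ref{thm:main} and \ref{thm:sharp} depends only on the restriction of $T_X$ to single fibers, and Proposition \ref{prop:voisin} holds for any Lagrangian fibration over $\bP^n$. By GAGA, both theorems therefore also hold for every Lagrangian fibration of a projective hyperk\"ahler manifold which is isomorphic to $f$ analytically locally over $B$. This includes the projective Tate--Shafarevich twists of $f$.
\end{remark}

\begin{thebibliography}{GKZ94}

\bibitem[Bea04]{Bea04}
Arnaud Beauville.
\newblock Fano threefolds and K3 surfaces.
\newblock In {\em The Fano Conference}, pages 175--184. Univ. Torino, 2004.

\bibitem[Bea07]{Bea07}
Arnaud Beauville.
\newblock On the splitting of the Bloch--Beilinson filtration.
\newblock In {\em Algebraic cycles and motives, Vol. 2}, London Math. Soc. Lecture Note Ser. 344, pages 38--53. Cambridge Univ. Press, 2007.

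\bibitem[BLR90]{BLR90}
Siegfried Bosch, Werner L\"utkebohmert, and Michel Raynaud.
\newblock {\em N\'eron models}.
\newblock Springer, 1990.

\bibitem[BS83]{BS83}
Spencer Bloch and Vasudevan Srinivas.
\newblock Remarks on correspondences and algebraic cycles.
\newblock {\em Amer. J. Math.} {\bfseries 105}, pp.\ 1235--1253, 1983.

\bibitem[Che99]{Che99}
Xi Chen.
\newblock Rational curves on K3 surfaces.
\newblock {\em J. Algebraic Geom.} {\bfseries 8}, pp.\ 245--278, 1999.

\bibitem[GKZ94]{GKZ94}
Israel Gelfand, Mikhail Kapranov, and Andrei Zelevinsky.
\newblock {\em Discriminants, resultants, and multidimensional determinants}.
\newblock Birkh\"auser, 1994.

\bibitem[HL10]{HL10}
Daniel Huybrechts and Manfred Lehn.
\newblock {\em The geometry of moduli spaces of sheaves}, second edition.
\newblock Cambridge Univ. Press, 2010.

\bibitem[Huy16]{Huy16}
Daniel Huybrechts.
\newblock {\em Lectures on K3 surfaces}.
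\newblock Cambridge Univ. Press, 2016.

\bibitem[LSV17]{LSV17}
Radu Laza, Giulia Sacc\`a, and Claire Voisin.
\newblock A hyper-K\"ahler compactification of the intermediate Jacobian fibration associated with a cubic 4-fold.
\newblock {\em Acta Math.} {\bfseries 218}, pp.\ 55--135, 2017.

\bibitem[MM83]{MM83}
Shigefumi Mori and Shigeru Mukai.
\newblock The uniruledness of the moduli space of curves of genus 11.
\newblock In {\em Algebraic geometry (Tokyo/Kyoto, 1982)}, Lecture Notes in Math. 1016, pages 334--353. Springer, 1983.

\bibitem[Muk84]{Muk84}
Shigeru Mukai.
\newblock Symplectic structure of the moduli space of sheaves on an abelian or K3 surface.
\newblock {\em Invent. Math.} {\bfseries 77}, pp.\ 101--116, 1984.

\bibitem[Muk88]{Muk88}
Shigeru Mukai.
\newblock Curves, K3 surfaces and Fano 3-folds of genus $\leq 10$.
\newblock In {\em Algebraic geometry and commutative algebra, Vol. I}, pages 357--377. Kinokuniya, 1988.

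\bibitem[Mum68]{Mum68}
David Mumford.
\newblock Rational equivalence of 0-cycles on surfaces.
\newblock {\em J. Math. Kyoto Univ.} {\bfseries 9}, pp.\ 195--204, 1968.

\bibitem[Rie14]{Rie14}
Ulrike Rie{\ss}.
\newblock On the Chow ring of birational irreducible symplectic varieties.
\newblock {\em Manuscripta Math.} {\bfseries 145}, pp.\ 473--501, 2014.

\bibitem[SD74]{SD74}
Bernard Saint-Donat.
\newblock Projective models of K3 surfaces.
\newblock {\em Amer. J. Math.} {\bfseries 96}, pp.\ 602--639, 1974.

\bibitem[Voi08]{Voi08}
Claire Voisin.
\newblock On the Chow ring of certain algebraic hyper-K\"ahler manifolds.
\newblock {\em Pure Appl. Math. Q.} {\bfseries 4}, pp.\ 613--649, 2008.

\bibitem[Voi18]{Voi18}
Claire Voisin.
\newblock Chow rings and gonality of general abelian varieties.
\newblock {\em Ann. H. Lebesgue} {\bfseries 1}, pp.\ 313--332, 2018.

\bibitem[Voi23]{Voi23}
Claire Voisin.
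\newblock On Chern classes of Lagrangian fibered hyper-K\"ahler manifolds, 2023, arXiv:2305.09396.

\end{thebibliography}
\end{document}
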